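\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\co}{\mathbb C}
\newcommand{\lh}{L^2_h}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}

\begin{document}
\title[Limits of Bergman metrics]{On the K\"ahler metrics which are limits of Bergman metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32A25, 32F45; Secondary 32A36, 32E30, 32Q15, 32T15}
\keywords{Bergman metric, Ricci curvature, projectively induced metric, strongly pseudoconvex domains, hyperconvex domains}

\begin{abstract}
We determine what the Bergman metric of a bounded pseudoconvex domain in $\co^n$, $n\ge2$, can look like locally. Up to constant factors, every positive kernel on a Runge domain is a limit of Bergman kernels of smooth strongly pseudoconvex domains. Hence the limits of Bergman metrics on a convex domain are precisely the pullbacks of the Fubini--Study metric. Every finite jet with positive definite Calabi matrix is attained exactly. In particular, Kobayashi's inequality is the only restriction on the curvature tensor at a point. All these limits occur in a single hyperconvex domain.
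\end{abstract}
\maketitle

For an open set $\Omega\subset\co^n$ let $\lh(\Omega)$ be the space of square-integrable holomorphic functions and $K_\Omega(z,w)$ its reproducing kernel. If $\Omega$ is a bounded domain, its Bergman metric is
\begin{equation}
T_{i\bar j}(z):=\frac{\partial^2}{\partial z_i\partial\bar z_j}\log K_\Omega(z,z).
\end{equation}
With summation over repeated tensor indices, the curvature and Ricci tensors are
\begin{equation}
R_{i\bar jk\bar l}:=-\partial_k\partial_{\bar l}T_{i\bar j}
+T^{p\bar q}\,\partial_kT_{i\bar q}\,\partial_{\bar l}T_{p\bar j},
\qquad Ric_{i\bar j}:=T^{k\bar l}R_{i\bar jk\bar l}.
\end{equation}
In this normalization the Fubini--Study metric, with potential $\log(1+|z|^2)$, has holomorphic sectional curvature $2$ and Ricci curvature $n+1$. The curvatures of a Bergman metric are strictly smaller than these numbers \cite{Kob}. Therefore
\begin{equation}\label{fuks}
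\tilde T_{i\bar j}:=(n+1)T_{i\bar j}-Ric_{i\bar j}
\end{equation}
is a second invariant K\"ahler metric, often called the Kobayashi--Fuks metric.

On a bounded hyperconvex domain $T$ is complete \cite{BP}, \cite{Her99}, and Dinew \cite{Din13} proved that $\tilde T$ is complete too. A direct comparison of the two metrics would require further bounds on the Ricci curvature. As he points out, little is known about this curvature on general domains.

Near the boundary of a strongly pseudoconvex domain the curvature is asymptotic to that of the ball \cite{Kle}. Apart from such boundary results, our knowledge comes largely from examples. In the plane the curvature can approach both $2$ and $-\infty$ (see \cite{Din10}, \cite{Zwo}), and Herbort \cite{Her07} found a smooth pseudoconvex domain in $\co^3$ with unbounded holomorphic sectional curvature (see also \cite{CL}). Huang and Li \cite{HL} constructed an unbounded, non-pseudoconvex domain whose Bergman metric has constant positive holomorphic sectional curvature, and further examples with this curvature are given in \cite{BGNX}. By \cite{HL}, no bounded domain has constant nonnegative holomorphic sectional curvature.

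Behind these examples lies a general question. Which K\"ahler metrics are, to any prescribed accuracy, Bergman metrics of bounded pseudoconvex domains? In one variable there is a strong elementary restriction.

\begin{observation}\label{plane}
If $\Omega\subset\subset\co$ contains the disc with center $a$ and radius $\delta$, then $T_{1\bar1}(a)\le2/\delta^2$.
\end{observation}

Indeed, let $f\in\lh(\Omega)$ have norm $1$ and vanish at $a$. Then $\|f/(z-a)\|^2\le2/\delta^2$, as one sees by using the Taylor series inside the disc and the pointwise bound outside it. Hence $|f'(a)|^2\le2K_\Omega(a,a)/\delta^2$, and the supremum of the left hand side is $K_\Omega(a,a)T_{1\bar1}(a)$.

So the Bergman metrics of domains which exhaust the plane tend to zero. We show that in every dimension $n\ge2$ the Bergman metrics of strongly pseudoconvex domains which exhaust $\co^n$ can tend to any pullback of the Fubini--Study metric. This answers the question above, and it also gives the exact range of the curvature.

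\section{Conditions satisfied by Bergman metrics and statement of the results}

A \emph{positive kernel} on an open set $G\subset\co^n$ is a function $H(z,w)$, holomorphic in $(z,\bar w)$, for which all finite matrices $(H(z_p,z_q))$ are positive semidefinite. Equivalently,
$$H(z,w)=\sum_\mu f_\mu(z)\overline{f_\mu(w)},$$
where the $f_\mu$ are holomorphic and the sum converges locally uniformly. A K\"ahler metric on a convex domain is \emph{projectively induced} if it has a potential $\log H(z,z)$, with $H$ a positive kernel that does not vanish on the diagonal. This says that it is the pullback of the Fubini--Study metric by a holomorphic map to $\mathbb P(\ell^2)$. Following Calabi \cite{Cal}, we attach to a smooth real function $F$ near a point $a$ the Hermitian matrices
$$C_q(F):=\big(\partial^\alpha\bar\partial^\beta F(a)\big)_{|\alpha|,|\beta|\le q},\qquad q=1,2,\dots$$
When $C_q$ or $\log$ is applied to a kernel, we mean its restriction to the diagonal.

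The following necessary conditions are classical, see \cite{Cal} and \cite{Kob}.

\begin{theorem}[Calabi, Kobayashi]\label{known}
The Bergman kernel of a bounded domain is a positive kernel, and the matrices $C_q(K_\Omega)$ are positive definite at every point. In particular
\begin{equation}\label{kob}
\big(T_{i\bar j}T_{k\bar l}+T_{i\bar l}T_{k\bar j}-R_{i\bar jk\bar l}\big)\,u^{ik}\,\overline{u^{jl}}>0
\end{equation}
for every nonzero symmetric tensor $u$.
\end{theorem}

The bounds $2$ and $n+1$ both follow from (\ref{kob}), which we call Kobayashi's inequality. Our results are converses of Theorem \ref{known}.

Throughout, a \emph{strongly pseudoconvex} open set is bounded and has $\mathcal C^\infty$ boundary. A domain $G$ is \emph{Runge} if the polynomials are dense in $\mathcal O(G)$. Convex domains, including $\co^n$, are examples.

\begin{theorem}\label{main}
Let $n\ge2$ and let $H$ be a positive kernel on a Runge domain $G\subset\co^n$. There are constants $c_s>0$ and strongly pseudoconvex domains $\Omega_s\subset\co^n$, with $\Omega_s\supset\{|z|\le s\}$, such that
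$$c_sK_{\Omega_s}\longrightarrow H\quad\text{locally uniformly on }G\times G.$$
\end{theorem}

\begin{corollary}\label{closure}
Let $G\subset\co^n$, $n\ge2$, be a convex domain. A K\"ahler metric on $G$ is a locally uniform limit of Bergman metrics of bounded domains, which eventually contain each compact subset of $G$, if and only if it is projectively induced. In that case the domains can be chosen strongly pseudoconvex, with convergence of all derivatives.
\end{corollary}

For example, take $H=1+\langle z,w\rangle$. We obtain strongly pseudoconvex domains for which, on any given compact set and in all directions, the holomorphic sectional curvature exceeds $2-\ve$ and the Ricci curvature exceeds $n+1-\ve$. If the metric may be rescaled, no condition remains.

\begin{corollary}\label{all}
Let $g$ be a smooth K\"ahler metric near a closed ball in $\co^n$, $n\ge2$. There are strongly pseudoconvex domains $\Omega_s$ containing the ball whose Bergman metrics, divided by $s$, converge to $g$ on the ball with all derivatives.
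\end{corollary}

At one point the approximation can be replaced by equality.

\begin{theorem}\label{jets}
Let $n\ge2$, $q\ge1$, and let $\varphi$ be a smooth real function near $a\in\co^n$. There is a bounded domain $\Omega\ni a$ with
\begin{equation}\label{jeteq}
\partial^\alpha\bar\partial^\beta\log K_\Omega(a)=\partial^\alpha\bar\partial^\beta\varphi(a),
\qquad1\le|\alpha|,|\beta|\le q,
\end{equation}
if and only if $C_q(e^\varphi)$ is positive definite. In that case $\Omega$ can be chosen strongly pseudoconvex.
\end{theorem}

\begin{corollary}\label{curv}
Let $n\ge2$ and let $T$ be a positive definite Hermitian form on $\co^n$.

a) Let $R$ be a tensor with the symmetries of a K\"ahler curvature tensor. Then $T$ and $R$ are the Bergman metric and its curvature at a point of some strongly pseudoconvex domain if and only if (\ref{kob}) holds.

b) Every Hermitian form smaller than $(n+1)T$ is the Ricci tensor at such a point. Equivalently, every pair of positive definite Hermitian forms occurs as $(T_{i\bar j},\tilde T_{i\bar j})$.
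\end{corollary}

Here ``smaller'' means that the difference is positive definite. Finally, one domain suffices for all the approximations.

\begin{theorem}\label{universal}
For $n\ge2$ there is a bounded hyperconvex domain $\Omega\subset\co^n$, whose boundary is smooth and strongly pseudoconvex except at one point, with the following property. For every positive kernel $H$ on a Runge domain $G\subset\co^n$ there are $a_s\in\Omega$ and $r_s,c_s>0$ such that
$$c_sK_\Omega(a_s+r_sz,\,a_s+r_sw)\longrightarrow H(z,w)\quad\text{locally uniformly on }G\times G.$$
\end{theorem}

Both $T$ and $\tilde T$ are complete on this domain, by the results quoted above. Nevertheless every $n$-tuple of positive numbers is a limit of eigenvalues of $\tilde T$ with respect to $T$.

Let us compare with earlier work. Tian's theorem \cite{Tia}, \cite{Zel} approximates polarized K\"ahler metrics by means of \emph{weighted} kernels, and there the weight carries the given metric. Here the measure is the Lebesgue measure, the dimension is not raised, and only the shape of a pseudoconvex domain is at our disposal. Boas \cite{Boa} proved that the kernel of a generic pseudoconvex domain has zeros. His method of attaching small domains by thin handles is what takes us from Theorem \ref{main} to Theorem \ref{universal}. Yuan \cite{Yua} recently found pseudoconvex domains with nontrivial Bergman spaces of finite dimension, equal to one in $\co^2$ and arbitrary for $n\ge3$. Exhausting them shows that certain kernels of finite rank are limits as in Theorem \ref{main}. We do not use these domains.

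The idea of the proof is as follows. Remove from the plane tiny discs with centers $Y_\nu$. The functions of smallest norm on what remains are the sums $\sum b_\nu/(Y_\nu-y)$, a fact familiar from the study of Zalcman type domains. Such sums are very flexible, even with equal coefficients, see \cite{Kor}. In one variable, however, nothing singles out a particular choice of the $b_\nu$. In several variables we let the points $Y_\nu$ be the sheets of a hypersurface. The coefficients are then the branches of one holomorphic form on it, and on a large piece of the hypersurface a single form dominates all others. Each irreducible component thus contributes one square to the Bergman kernel, and we can prescribe this square.

\section{Positive kernels and varying domains}

We collect some standard facts. Open sets need not be connected here. The kernel of an open set restricts, on each component, to the kernel of that component.

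A positive kernel satisfies
\begin{equation}\label{cs}
|H(z,w)|^2\le H(z,z)H(w,w).
\end{equation}
If $u_1,\dots,u_m\in\lh(\Omega)$ and $\|\sum\xi_\mu u_\mu\|\le|\xi|$ for all $\xi\in\co^m$, then
\begin{equation}\label{contr}
K_\Omega(z,w)-\sum_\mu u_\mu(z)\overline{u_\mu(w)}\quad\text{is a positive kernel},
\end{equation}
because the adjoint of a contraction is a contraction. For the same reason $K_{\Omega'}-K_\Omega$ is a positive kernel on $\Omega'$ whenever $\Omega'\subset\Omega$. Removing a proper analytic subset from a domain does not change its kernel. By Ramadanov's theorem \cite{Ram}, the kernels of an increasing sequence of open sets converge locally uniformly to the kernel of the union.

We also need a variant of the stability lemma of \cite{Boa}.

\begin{lemma}\label{stab}
Let $D$ be a strongly pseudoconvex open set and $U$ a neighborhood of $\overline D$. Let $\Omega_s$ be pseudoconvex open subsets of a fixed ball. Suppose that each compact subset of $D$ lies in $\Omega_s$ for large $s$, and that $\vol((\Omega_s\cap U)\setminus D)\to0$. Then $K_{\Omega_s}\to K_D$ locally uniformly on $D\times D$.
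\end{lemma}

\begin{proof}
By monotonicity and (\ref{cs}) the kernels form a normal family on $D\times D$. If $H$ is the limit of a subsequence, then $K_D-H$ is a positive kernel by Ramadanov's theorem. In view of (\ref{cs}) it suffices to prove that $H\ge K_D$ on the diagonal.

Let $f$ be holomorphic near $\overline D$. Choose a smooth function $\chi$, equal to $1$ near $\overline D$, with compact support in $U$ and in the domain of $f$. The bounded form $\bar\partial(\chi f)$ is supported in $U\setminus D$, so its norm in $L^2(\Omega_s)$ tends to zero. H\"ormander's estimate \cite{Hor} gives $f_s\in\lh(\Omega_s)$ with $\|f_s-\chi f\|_{\Omega_s}\to0$. Then $f_s\to f$ pointwise in $D$ and $\limsup\|f_s\|_{\Omega_s}\le\|f\|_D$. Hence $|f(z)|^2\le H(z,z)\|f\|_D^2$. Such functions $f$ are dense in $\lh(D)$ by \cite{Ker}, and the claim follows.
\end{proof}

The next statement is the barbell lemma from \cite{Boa}. It is used only for Theorem \ref{universal}.

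\begin{lemma}\label{barbell}
Let $D_1,D_2$ be strongly pseudoconvex domains with disjoint closures. Let $\gamma$ be a smooth arc which joins $\partial D_1$ to $\partial D_2$ and otherwise avoids both closures. For every neighborhood $V$ of $\gamma$ there is a strongly pseudoconvex domain which coincides with $D_1\cup D_2$ outside $V$.
\end{lemma}

\section{The construction}

This section is devoted to the following statement. The parameter $\lambda$ is needed only for Theorem \ref{jets}.

\begin{proposition}\label{prop}
Let $f_1,\dots,f_m$ be polynomials on $\co^n$, $n\ge2$, let $P\subset\co^n$ be compact and let $\ve>0$. Put $\Lambda:=[\frac12,\frac32]^m$. There are $c>0$ and strongly pseudoconvex domains $\Omega_\lambda\supset P$, $\lambda\in\Lambda$, such that
\begin{equation}\label{goal}
\Big|cK_{\Omega_\lambda}(z,w)-\sum_{\mu=1}^m\lambda_\mu f_\mu(z)\overline{f_\mu(w)}\Big|<\ve,
\qquad z,w\in P.
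\end{equation}
Moreover, $K_{\Omega_\lambda}|_{P\times P}$ depends continuously on $\lambda$ in the supremum norm.
\end{proposition}

We write $z=(x,y)\in\co^{n-1}\times\co$ and $x=(x_1,x')$, where $x'$ is absent if $n=2$. An affine change of variables multiplies Bergman kernels by a constant, and we are free to enlarge $P$. So we assume that
$$P=Q\times\{|y|\le\tfrac12\},\qquad
Q:=\{|x_1-1|\le\tfrac12,\ |x_j|\le\tfrac12\text{ for }2\le j\le n-1\}.$$
We will choose, in this order, a hypersurface, a base over which to take it, the width of a tube around it, and a smoothing of the corners.

We begin with the hypersurface. Write $f_\mu(x,y)=\sum_{k=0}^da_{\mu k}(x)y^k$ and fix distinct numbers $\kappa_1,\dots,\kappa_m\in[\frac14,\frac12]$. For an integer $N\ge d+2$ let
$$\Phi(t,x'):=(t^N,x')$$
and define polynomials in $(t,x')$ by
\begin{equation}\label{V}
V_\mu:=\kappa_\mu t+\frac{\Theta_\mu}{N^2},\qquad
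\Theta_\mu:=\sum_{k=0}^d\frac{a_{\mu k}(t^N,x')}{(k+1)\kappa_\mu^k}\,t^{N-k-1}.
\end{equation}
Over a point $x$ with $x_1\ne0$ there are $mN$ pairs $\nu=(\mu,t)$ with $t^N=x_1$. Let $E\subset\co^{n-1}$ be the set where $x_1=0$, or one of the numbers $V_\mu(t,x')$ vanishes, or two of them coincide. It is algebraic, since a symmetric polynomial in the roots of $t^N=x_1$ is a polynomial in $x_1$. Off $E$ the points
$$Y_\nu(x):=1/V_\mu(t,x')$$
are distinct and locally holomorphic in $x$. They are the sheets of our hypersurface.

For a holomorphic function $h(t,x')$ we put
\begin{equation}\label{A}
A_\mu h(x,y):=\sum_{t^N=x_1}\frac{h(t,x')}{Nt^{N-1}}\cdot\frac1{Y_{(\mu,t)}(x)-y},
\qquad u_\mu:=A_\mu1.
\end{equation}
Up to sign, $h\,dt\wedge dx'$ is the Poincar\'e residue of $A_\mu h\,dx\wedge dy$. For an open set $B\subset\co^{n-1}\setminus E$ the change of variables formula reads
\begin{equation}\label{change}
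\int_B\sum_{t^N=x_1}\Big|\frac{h(t,x')}{Nt^{N-1}}\Big|^2=\int_{\Phi^{-1}(B)}|h|^2.
\end{equation}

\begin{lemma}\label{trace}
For large $N$ we have $E\cap Q=\emptyset$ and $|Y_\nu|\ge1$ on $Q$. Moreover $N^2u_\mu\to f_\mu$ uniformly on $P$ as $N\to\infty$.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $N$. On $\Phi^{-1}(Q)$ we have $\frac12\le|t|^j\le\frac32$ for $0\le j\le N$. Hence $\Theta_\mu=O(1)$ and $\frac18\le|\kappa_\mu t|\le\frac34$. Over a point of $Q$ the $mN$ numbers $\kappa_\mu t$ are at mutual distances at least a constant times $1/N$. Since $V_\mu=\kappa_\mu t+O(N^{-2})$, the first two assertions follow.

Drop the index $\mu$ and denote by $\langle\cdot\rangle$ the average over the roots of $t^N=x_1$. Thus $\langle t^l\rangle=0$ unless $N$ divides $l$. By (\ref{A}) and Taylor's formula, on $P$ we have
$$x_1u=\Big\langle\frac{tV}{1-yV}\Big\rangle
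=\Big\langle\frac{\kappa t^2}{1-y\kappa t}\Big\rangle
+\frac1{N^2}\Big\langle\frac{t\Theta}{(1-y\kappa t)^2}\Big\rangle+O(N^{-4}).$$
We expand both averages in powers of $y\kappa t$, which has modulus less than $\frac12$. In the first one only powers $l\ge N-2$ survive, so it is $O(2^{-N})$. The second one equals
$$x_1\sum_{k=0}^d\frac{a_k(x)}{(k+1)\kappa^k}\sum_{l\ge0}(l+1)(y\kappa)^l\langle t^{l-k}\rangle.$$
The terms with $l=k$ add up to $x_1f(x,y)$. The other nonzero terms have $l\ge N$ and contribute $O(N2^{-N})$. Therefore $N^2u=f+O(N^{-2})$.
\end{proof}

We fix $N$ so large that the first two assertions of the lemma hold and
\begin{equation}\label{Nfix}
\frac32\sum_\mu\big|N^4u_\mu(z)\overline{u_\mu(w)}-f_\mu(z)\overline{f_\mu(w)}\big|<\frac\ve2,
\qquad z,w\in P.
\end{equation}
Put $\delta:=\ve/(4mN^4)$. Next we choose a base so large that, in (\ref{A}), only the constant functions $h$ matter.

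\begin{lemma}\label{base}
There are a bounded open set $X\subset\co^{n-1}\setminus E$, a smooth strictly plurisubharmonic exhaustion function $\psi$ of $X$ with regular value $0$, and a number $v>0$, for which the sets
$$B:=\{\psi<0\},\qquad B':=\{\psi<-1\}$$
have the following properties: $Q\subset B'$, $\vol\Phi^{-1}(B)<v$, and
\begin{equation}\label{functional}
v\,|A_\mu h(z)|^2\le\big(|u_\mu(z)|^2+\delta\big)\int_{\Phi^{-1}(B')}|h|^2
\end{equation}
for all $\mu$, all $z\in P$ and all $h\in\lh(\Phi^{-1}(B'))$.
\end{lemma}

\begin{proof}
For $z\in P$ we have $A_\mu h(z)=\sum_{j=1}^N\beta_jh(\zeta_j)$, where $\zeta_j\in\Phi^{-1}(Q)$, the $\beta_j$ are bounded uniformly in $z$, and $\sum\beta_j=u_\mu(z)$. If $W\supset\Phi^{-1}(Q)$ is open, the squared norm of this functional on $\lh(W)$ is $\sum\beta_j\bar\beta_kK_W(\zeta_j,\zeta_k)$. So (\ref{functional}) holds as soon as $vK_{\Phi^{-1}(B')}$ is close enough to $1$ on $\Phi^{-1}(Q)\times\Phi^{-1}(Q)$.

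Let $W_M\subset\co^{n-1}$ be the polydisc with center $0$ and all radii equal to $M$, and let $v:=\vol W_M$. Then
$$vK_{W_M}(\zeta,\zeta')=\prod_{l=1}^{n-1}\big(1-\zeta_l\bar\zeta'_l/M^2\big)^{-2}$$
tends to $1$ locally uniformly as $M\to\infty$. Fix a large $M$. The set $X:=\Phi(W_M)\setminus E$ is a polydisc with a hypersurface removed, so it has a smooth strictly plurisubharmonic exhaustion function $\psi_0$. As $\tau\to\infty$, the sets $\Phi^{-1}(\{\psi_0<\tau-1\})$ increase to $W_M\setminus\Phi^{-1}(E)$, and so their kernels converge to $K_{W_M}$. We take $\psi:=\psi_0-\tau$, with $\tau$ a large regular value of $\psi_0$. Finally, $\Phi^{-1}(B)\subset\subset W_M$, so its volume is less than $v$.
\end{proof}

Now we remove a tube. For $L>0$, $\lambda\in\Lambda$ and $\nu=(\mu,t)$ put $\eta_\nu:=e^{-L/\lambda_\mu}$, and let
\begin{align*}
D^+&:=\{(x,y):x\in B,\ |y-Y_\nu(x)|>\eta_\nu\text{ for all }\nu\},\\
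D^-&:=\{(x,y):x\in B',\ |y|<\tfrac12e^L,\ |y-Y_\nu(x)|>2\eta_\nu\text{ for all }\nu\}.
\end{align*}
Note that $\eta_\nu\le e^{-L/2}$, and that $P\subset D^-$ for large $L$.

\begin{lemma}\label{tube}
If $L$ is large enough, then for every $\lambda\in\Lambda$ and every open set $\Omega$ with $D^-\subset\Omega\subset D^+$ we have
$$\Big|2\pi Lv\,K_\Omega(z,w)-\sum_\mu\lambda_\mu u_\mu(z)\overline{u_\mu(w)}\Big|\le2m\delta,
\qquad z,w\in P.$$
\end{lemma}

\begin{proof}
Constants may now depend on $N$ and on the data of Lemma \ref{base}, but not on $L$, $\lambda$ or $\Omega$. Since $\overline B$ is compact and disjoint from $E$, there is $\sigma\in(0,1)$ such that, for each $x\in\overline B$, the discs with centers $Y_\nu(x)$ and radius $2\sigma$ are pairwise disjoint and lie in $\{|y|<1/(2\sigma)\}$. Denote by $H$ the difference to be estimated. By (\ref{cs}) it is enough to show that $H$ is a positive kernel and that $H(z,z)\le2m\delta$ on $P$.

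\emph{Positivity.} Let $\xi\in\co^m$. Then
$$U:=\sum_\mu\xi_\mu u_\mu=\sum_\nu\frac{b_\nu}{Y_\nu-y},\qquad
b_{(\mu,t)}=\frac{\xi_\mu}{Nt^{N-1}}=\frac{\xi_\mu t}{Nx_1}.$$
The roots $t$ add up to zero, so $\sum b_\nu=0$. Therefore $|U|\le C|\xi|/(1+|y|^2)$ outside the discs $\{|y-Y_\nu|<\sigma\}$. In such a disc $U$ is the sum of $b_\nu/(Y_\nu-y)$ and a holomorphic function bounded by $C|\xi|$. These two summands are orthogonal on the annulus $\{\eta_\nu<|y-Y_\nu|<\sigma\}$. Integrating first in $y$, and then in $x$ with the help of (\ref{change}), we get
$$\int_{D^+}|U|^2=2\pi L\vol\Phi^{-1}(B)\sum_\mu\frac{|\xi_\mu|^2}{\lambda_\mu}+O(|\xi|^2)
\le2\pi Lv\sum_\mu\frac{|\xi_\mu|^2}{\lambda_\mu}$$
for large $L$. By (\ref{contr}), applied to the functions $(\lambda_\mu/2\pi Lv)^{1/2}u_\mu$, the kernel $H$ is positive.

\emph{The upper bound.} Let $F\in\lh(\Omega)$ have norm $1$. For $x\in B'$ let $I(x)$ be the integral of $|F(x,\cdot)|^2$ over the fiber of $D^-$. Thus $\int_{B'}I\le1$. The Cauchy formula on this fiber gives
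$$F(x,y)=\sum_{l\ge0}e_l(x)y^l+\sum_\nu\sum_{l\ge1}\frac{b_{\nu l}(x)}{(Y_\nu(x)-y)^l}.$$
The coefficients are contour integrals, hence locally holomorphic in $x$. Up to sign, the $b_{\nu l}$ are the Laurent coefficients of negative index of $F(x,\cdot)$ on $\{2\eta_\nu<|y-Y_\nu|<\sigma\}$. The $e_l$ are its Laurent coefficients of nonnegative index on $\{1/\sigma<|y|<\frac12e^L\}$. Orthogonality of the powers on these annuli shows that, for large $L$,
\begin{gather}
2\pi\sum_\nu|b_{\nu1}|^2\log\frac{\sigma}{2\eta_\nu}\le I,\label{residues}\\
|b_{\nu l}|\le\sqrt{lI}\,(2\eta_\nu)^{l-1}\quad(l\ge2),\qquad
|e_l|\le\sqrt{(l+1)I}\,(2e^{-L})^{l+1}.\label{rest}
\end{gather}
Define holomorphic functions on $\Phi^{-1}(B')$ by
$$h_\mu(t,x'):=Nt^{N-1}b_{(\mu,t)1}(t^N,x').$$
Integration of (\ref{residues}) over $B'$, together with (\ref{change}), gives
\begin{equation}\label{hnorm}
2\pi(L-C)\sum_\mu\frac1{\lambda_\mu}\int_{\Phi^{-1}(B')}|h_\mu|^2\le1.
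\end{equation}

The function $F_0:=F-\sum_\mu A_\mu h_\mu$ is holomorphic on $D^-$, and its expansion consists of the terms estimated in (\ref{rest}). On a fixed neighborhood of $Q$ in $B'$ we have $|Y_\nu|\ge\frac34$. For $x$ in this neighborhood and $|y|\le\frac12$ it follows that
$$|F_0(x,y)|\le Ce^{-L/2}\sqrt{I(x)}.$$
The mean value inequality in $x$ now gives $|F_0|\le Ce^{-L/2}$ on $P$. On the other hand, by (\ref{functional}), (\ref{hnorm}) and the Cauchy--Schwarz inequality,
$$\Big|\sum_\mu A_\mu h_\mu(z)\Big|^2\le\frac1{2\pi(L-C)v}\sum_\mu\lambda_\mu\big(|u_\mu(z)|^2+\delta\big),
\qquad z\in P.$$
Taking the supremum over $F$ we obtain $H(z,z)\le\delta\sum\lambda_\mu+O(1/L)$ on $P$. Since $\sum\lambda_\mu\le\frac32m$, this is at most $2m\delta$ for large $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Fix $L$ as in Lemma \ref{tube}. We take it so large that, for $x\in\overline B$, the circles $|y|=e^L$ and $|y-Y_\nu(x)|=\eta_\nu$ are pairwise disjoint. It remains to place a strongly pseudoconvex open set between $D^-$ and $D^+$. On
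$$Z:=\{(x,y):x\in X,\ y\ne Y_\nu(x)\text{ for all }\nu\}$$
consider the $mN+2$ locally defined plurisubharmonic functions
$$\varphi_0:=\psi(x),\qquad\varphi_\infty:=e^{-2L}|y|^2-1,\qquad
\varphi_\nu:=\frac{\eta_\nu^2}{|y-Y_\nu(x)|^2}-1.$$
For $p>0$ let $\rho_\lambda:=\sum_je^{p\varphi_j}$, where $j$ runs over $0$, $\infty$ and all $\nu$. This sum is a single-valued smooth function on $Z$. It is strictly plurisubharmonic because of the terms $j=0$ and $j=\infty$. The set $\{\rho_\lambda\le1\}$ is compact and lies in $D^+$. On $D^-$ all $\varphi_j$ are at most $-\frac34$, so $D^-\subset\{\rho_\lambda<1\}$ for large $p$.

We claim that for large $p$ the number $1$ is a regular value of every $\rho_\lambda$. Otherwise there are $p_s\to\infty$, $\lambda_s\in\Lambda$ and $z_s\in Z$ with
$$\sum_jw_{sj}=1,\qquad\sum_jw_{sj}\,d\varphi_j(z_s)=0,\qquad
\text{where }w_{sj}:=e^{p_s\varphi_j(z_s)}.$$
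The points $z_s$ stay in a compact subset of $Z$. Passing to a subsequence, we get in the limit a point $z$ and a nontrivial linear relation among the differentials of those $\varphi_j$ which vanish at $z$. At most one of $\varphi_\infty$ and the $\varphi_\nu$ vanishes at $z$, and its derivative in $y$ is not zero there. If $\varphi_0(z)=0$, then $d\varphi_0(z)$ is nonzero and has no component in $y$. So these differentials are independent, a contradiction.

Fix such a $p$. The open sets $\{\rho_\lambda<1\}$ are strongly pseudoconvex, and by Lemma \ref{stab} their kernels on $P\times P$ depend continuously on $\lambda$. Let $\Omega_\lambda$ be the component which contains $P$, and let $c:=2\pi LvN^4$. Then (\ref{goal}) follows from Lemma \ref{tube}, (\ref{Nfix}) and the choice of $\delta$.
\end{proof}

\section{Proofs of the theorems and open problems}

\begin{proof}[Proof of Theorem \ref{main}]
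Truncate the series $H=\sum f_\mu(z)\overline{f_\mu(w)}$ and approximate the remaining $f_\mu$ by polynomials. This gives finite sums $H_s$ of the same form, with polynomial entries, which converge to $H$ locally uniformly on $G\times G$. Apply Proposition \ref{prop} to $H_s$, with $P=\{|z|\le s\}$, $\ve=1/s$ and $\lambda=(1,\dots,1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{closure}]
If the metric has the potential $\log H$, then by Theorem \ref{main} and the Cauchy estimates $\log(c_sK_{\Omega_s})\to\log H$ locally uniformly with all derivatives.

Conversely, let $\varphi$ be a potential on $G$ of a locally uniform limit of the Bergman metrics of domains $\Omega_s$. Let $G'\subset\subset G$ be a convex domain. There are real functions $\theta_s$, tending to zero uniformly on $G'$, with
$$\partial\bar\partial\theta_s=\partial\bar\partial(\log K_{\Omega_s}-\varphi).$$
This is the usual $\partial\bar\partial$-lemma with bounds: on a slightly larger convex domain one solves $d$ by the Poincar\'e homotopy, then $\bar\partial$ by H\"ormander's theorem, and applies interior estimates. Thus $\log K_{\Omega_s}-\varphi-\theta_s=2\re g_s$ with $g_s$ holomorphic on $G'$. The positive kernels
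$$e^{-g_s(z)}K_{\Omega_s}(z,w)e^{-\overline{g_s(w)}}$$
equal $e^{\varphi+\theta_s}$ on the diagonal. By (\ref{cs}) and Montel's theorem a subsequence converges to a positive kernel on $G'$ with diagonal $e^\varphi$. A kernel is determined by its diagonal, so these limits fit together to a positive kernel on $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
We may assume that the ball is the unit ball and that $g$ has a potential $\varphi$ near $\{|z|\le1+2\tau\}$, for some $\tau>0$. For a large integer $k$ take a regularized maximum of $\varphi$ and
$$k\log\frac{1+|z|^2}{1+(1+\tau)^2}.$$
It equals $\varphi$ near the closed unit ball and equals the second function near $\{|z|=1+2\tau\}$. So it extends to a weight $\tilde\varphi$ on $\co^n$ which defines a smooth metric of positive curvature on the bundle $\mathcal O(k)$ over $\mathbb P^n$. Let $H_s$ be the reproducing kernel of the sections of $\mathcal O(ks)$ for the induced $L^2$ norm. It is a positive kernel on $\co^n$. By the theorem of Tian, in the form given by Zelditch \cite{Zel}, $s^{-n}H_s(z,z)e^{-s\tilde\varphi(z)}$ converges with all derivatives to a positive constant. Hence $s^{-1}\log H_s\to\varphi$ on the ball with all derivatives. Now apply Theorem \ref{main} to each $H_s$ and take a diagonal sequence.
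\end{proof}

\begin{proof}[Proof of Theorem \ref{jets}]
The derivatives $\partial^\alpha\bar\partial^\beta$ with $|\alpha|,|\beta|\le q$ of a positive function at $a$ determine those of its logarithm, and conversely. If (\ref{jeteq}) holds, there is therefore a polynomial $g$ such that $C_q(e^\varphi)=C_q(|e^g|^2K_\Omega)$. The last matrix is the Gram matrix of the functionals $f\mapsto\partial^\alpha(e^gf)(a)$ on $\lh(\Omega)$. They are linearly independent, because $\lh(\Omega)$ contains the polynomials. So the matrix is positive definite.

Suppose now that $C:=C_q(e^\varphi)$ is positive definite. Let $\mathcal H$ be the real vector space of Hermitian matrices of this size and let $m:=\dim\mathcal H$. Choose column vectors $v_1,\dots,v_m$ such that the matrices $v_\mu v_\mu^*$ form a basis of $\mathcal H$. Their sum is positive definite. After applying one invertible matrix to all the $v_\mu$ we may assume that this sum is $C$. Choose polynomials $f_\mu$ with $(\partial^\alpha f_\mu(a))_{|\alpha|\le q}=v_\mu$. Then
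$$J(\lambda):=C_q\Big(\sum_\mu\lambda_\mu|f_\mu|^2\Big)=\sum_\mu\lambda_\mu v_\mu v_\mu^*$$
is a linear isomorphism of $\mathbb R^m$ onto $\mathcal H$, and $J(\mathbf1)=C$, where $\mathbf1=(1,\dots,1)$.

Apply Proposition \ref{prop} with $P$ a closed ball centered at $a$. By the Cauchy estimates the map
$$\Psi(\lambda):=J^{-1}C_q(cK_{\Omega_\lambda})$$
is continuous on $\Lambda$ and, if $\ve$ is small, satisfies $\max_\mu|\Psi_\mu(\lambda)-\lambda_\mu|\le\frac12$. Then $\lambda\mapsto\mathbf1+\lambda-\Psi(\lambda)$ maps the cube $\Lambda$ into itself, so it has a fixed point by Brouwer's theorem. At this point $\Psi(\lambda)=\mathbf1$, that is, $C_q(cK_{\Omega_\lambda})=C$. This implies (\ref{jeteq}) for $\Omega=\Omega_\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{curv}]
a) Necessity is part of Theorem \ref{known}. For sufficiency let $S_{i\bar jk\bar l}$ be the tensor in parentheses in (\ref{kob}), and put
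$$\varphi(z):=T_{i\bar j}z_i\bar z_j-\tfrac14R_{i\bar jk\bar l}z_i\bar z_jz_k\bar z_l.$$
At $a=0$ this potential has metric $T$ and curvature $R$. The matrix $C_2(e^\varphi)$ is block diagonal, and its blocks are $1$, $T$ and the Hermitian form $S$ on symmetric tensors. By (\ref{kob}) it is positive definite, and Theorem \ref{jets} applies with $q=2$.

b) By (\ref{fuks}) we have $\tilde T_{i\bar j}=T^{k\bar l}S_{i\bar jk\bar l}$. After a linear change of coordinates, $T$ is the identity and the prescribed $\tilde T$ is diagonal with entries $\tau_i>0$. For $0<\ve<\min\tau_i/(n+1)$ put
$$S_{i\bar jk\bar l}:=\ve(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})+\big(\tau_i-(n+1)\ve\big)\delta_{ijkl},$$
without summation, where $\delta_{ijkl}$ is $1$ if all four indices agree and $0$ otherwise. This form is positive definite on symmetric tensors and its trace is $\tilde T$. It remains to use a).
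\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Consider the finite sums $\sum f_\mu(z)\overline{f_\mu(w)}$ in which the $f_\mu$ are polynomials with coefficients in $\mathbb Q(\sqrt{-1})$. List them in a sequence $H_1,H_2,\dots$ in which each occurs infinitely often. Every positive kernel on a Runge domain is the limit of a subsequence. It is therefore enough to find $\Omega$, $a_s$, $r_s$ and $c_s$ with
\begin{equation}\label{univ}
|c_sK_\Omega(a_s+r_sz,a_s+r_sw)-H_s(z,w)|<1/s,\qquad|z|,|w|\le s.
\end{equation}

Let $a_s:=(1-2^{-s},0,\dots,0)$ and let $U_s$ be the ball with center $a_s$ and radius $2^{-s-3}$. These balls lie in the unit ball, and their projections to the $\re z_1$ axis are disjoint. By Proposition \ref{prop} and a rescaling there are $r_s,c_s>0$ and a strongly pseudoconvex domain $D_s\subset\subset U_s$, containing $\{|z-a_s|\le sr_s\}$, such that (\ref{univ}) holds with $D_s$ in place of $\Omega$.

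Let $\gamma_s$ be a segment from a point of $\overline{D_s}$ where $\re z_1$ is largest to a point of $\overline{D_{s+1}}$ where it is smallest, and let $\gamma_0:=\emptyset$. The segments are pairwise disjoint and meet the sets $\overline{D_j}$ only at their endpoints. By Lemma \ref{stab} there is $\delta_s>0$ with the following property. Inequality (\ref{univ}) holds for every pseudoconvex open subset $\Omega$ of the unit ball which, in $U_s$, coincides with $D_s$ outside the $\delta_s$-neighborhood of $\gamma_{s-1}\cup\gamma_s$.

Let $\mathcal V_s$ be a neighborhood of $\gamma_s$ in the unit ball, formed by two small balls around the endpoints and a thin neighborhood of the rest of $\gamma_s$ which avoids all $\overline{D_j}$. We choose these sets so small that:
\begin{itemize}
\item their closures are pairwise disjoint, and $\overline{\mathcal V_s}$ meets $\overline{U_j}$ only for $j=s,s+1$;
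\item $\mathcal V_s$ lies within distance $\min(\delta_s,\delta_{s+1},2^{-s})$ of $\gamma_s$;
\item $D_s\setminus(\mathcal V_{s-1}\cup\mathcal V_s)$ is connected, where $\mathcal V_0:=\emptyset$.
\end{itemize}
Lemma \ref{barbell}, applied to $D_s$, $D_{s+1}$ and $\mathcal V_s$, gives a domain $\hat D_s$. Define $\Omega$ to coincide with $\hat D_s$ in each $\mathcal V_s$, and with $\bigcup D_s$ outside $\bigcup\mathcal V_s$.

Near $\overline{\mathcal V_s}$ the set $\Omega$ equals $\hat D_s$. Hence $\Omega$ is open, and its boundary is smooth and strongly pseudoconvex except at $(1,0,\dots,0)$. It is connected, since all the sets $\hat D_s$ and $D_s\setminus(\mathcal V_{s-1}\cup\mathcal V_s)$ are.

By \cite[Theorem 1.6]{Blo}, a bounded domain is hyperconvex if for each boundary point $b$ it carries a negative plurisubharmonic function which tends to $0$ at $b$. At $(1,0,\dots,0)$ we can use $\re z_1-1$. At any other boundary point $b$ let $\rho$ be a local strictly plurisubharmonic defining function. For small $\ve$, the maximum of $\rho-\ve|z-b|^2$ and a negative constant close to $0$ extends by this constant to the required function on $\Omega$. So $\Omega$ is hyperconvex, and in particular pseudoconvex. By the choice of $\delta_s$ it satisfies (\ref{univ}) for every $s$.
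\end{proof}

The domains constructed in Section 3 are not simply connected, since they contain loops around the removed hypersurface. We do not know whether Theorem \ref{main} holds with domains diffeomorphic to the ball. Nor do we know which kernels can be approximated on a pseudoconvex domain $G$ that is not Runge, if $\Omega_s$ is only required to contain larger and larger compact subsets of $G$.

The domain of Theorem \ref{universal} has one singular boundary point. It would be interesting to describe the kernels which arise in the same way, after arbitrary holomorphic changes of coordinates, at the boundary of a smoothly bounded pseudoconvex domain, and in particular of a domain of finite type.

\end{document}
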